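# Neuronal Ensemble Inference at Optimal Cost with Prefix Merging and Adaptive Reading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuronal ensembles and their number $A$ can be inferred from binary activity data by Markov chain Monte Carlo under a generative model. The existing samplers use all $NM$ entries of a recording of $N$ neurons over $M$ frames, and their success is supported only numerically. In this work, we determine the cost of exact inference in the same model. First, we give a deterministic algorithm that recovers the ensembles in $O(N\log N)$ total time when $A$ is at most a fixed small power of $N$. It allows arbitrary ensemble sizes and unknown, ensemble-dependent rates. Second, for $A=N^{a+o(1)}$ comparable ensembles with common rates and any $0<a<1$, we prove that $(\kappa+o(1))N\log N$ entries must be read, with an explicit constant $\kappa$. An adaptive algorithm attains this constant without knowing $A$ or the rates, and no algorithm can lower it.

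## 1. Introduction

Current recording techniques follow very many neurons for a long time. A basic step in analyzing such data is to divide the neurons into ensembles that fire together. The number of ensembles is unknown, and the size of the data makes computational cost a central concern.

Diana, Sainsbury and Meyer [1] introduced a generative model for this problem and a Markov chain Monte Carlo (MCMC) method that also infers the number of ensembles. Their method is started from about $N/2$ ensembles. Kimura, Ota and Takeda [2] used synchronous label updates and annealing to start from a few ensembles, and observed a large reduction in computational time. A later extension treats continuous data and soft clustering at a higher cost [3]. These methods use the whole recording, and their success has not been proved.

Rigorous results are known for related clustering problems. Recovery guarantees and error exponents for bipartite block models and noisy reads [4–6] concern data whose observed entries are fixed in advance. Adaptive choice of observations has been studied for a fixed number of clusters [7–9]. In particular, the closest work on reading item–feature entries [9] treats two clusters, allows independent repetitions of each entry, and has bounds that match up to logarithmic factors in special cases. For a single item, feedback coding and active hypothesis testing [10, 11] give the optimal length when suitable experiments can be repeated. A neuronal recording differs from these settings. The ensembles may be polynomially many, their activities are random and unknown, and each entry exists only once.

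In the present work, we give two algorithms for the model of [1, 2] and a lower bound for all algorithms. The first algorithm has a running time independent of $M$, and the time is of optimal order for polynomially many ensembles (Theorem 1). The second reads the optimal number of entries, including the leading constant (Theorem 2). To our knowledge, this sharp threshold is new. For the rates used in the synthetic experiment of [2], it is strictly below what any method using a fixed set of frames can reach. All results are analytical, and no experiment is reported.

## 2. Theory

### 2.1 Generative model

We use the notation of [1, 2]. Neuron $i\in\{1,\dots,N\}$ has a membership label $t_i\in\{1,\dots,A\}$, and ensemble $\mu$ has $G_\mu$ neurons. The ensemble activities $\omega_{k\mu}\in\{0,1\}$, $k=1,\dots,M$, are independent, with distribution $\rho_\mu(1)=p_\mu$, $\rho_\mu(0)=1-p_\mu$. Given $\boldsymbol t$ and $\boldsymbol\omega$, the entries $s_{ik}$ are independent with distribution $W_{t_i}(\cdot\,|\,\omega_{kt_i})$, where
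$$W_\mu(1|z)=\lambda_\mu(z),\qquad W_\mu(0|z)=1-\lambda_\mu(z).$$

We assume that $\lambda_\mu(1)>\lambda_\mu(0)$ and that, for a constant $\Delta\in(0,1/4]$,
$$p_\mu(1-p_\mu)\,[\lambda_\mu(1)-\lambda_\mu(0)]^2\ge\Delta\quad\text{for all }\mu,\qquad M\ge K:=\lceil 54\Delta^{-2}\log N\rceil. \tag{1}$$
The left side of the first inequality is the covariance of two neurons in ensemble $\mu$. The lower bound $\Delta$ is the only knowledge of the model given to our algorithms.

The data are stored with random access. Reading one entry counts as one operation, as does one arithmetic or pointer operation. Logarithms are natural, and "with high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

### 2.2 The idea of algorithm improvement

It is easy to see that $O(\log N)$ frames suffice to compare two neurons. Two difficulties remain. Comparing every neuron with every ensemble costs a factor $A$, and most frames say little about a given neuron. We address them as follows.

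1. **Prefix merging.** Neurons are arranged in a binary tree by their first activity values. Groups are merged from the leaves upward, so that two ensembles are compared only at nodes that both occupy.
2. **Guess and confirm.** After a small pilot sample has revealed the ensembles, each remaining neuron is read just long enough to guess its ensemble. The guess is confirmed on frames where that ensemble is in its more informative state.

Both ideas have precedents. Sorting and bucketing are standard for finding correlated strings [12–15], and clustering a pilot sample first is also common [16]. Guessing and confirming goes back to Chernoff [17] and to Yamamoto and Itoh [18], and our acceptance rule is Forney's [19]. The fractional moment bounds follow Gallager [20], and the counting of competitors is that of the random energy model [21]. Our contributions are the time bound for prefix merging, the constant $\kappa$, and its optimality over all adaptive methods.

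### 2.3 Construction of improved algorithms

Define the empirical covariance
$$C_{ij}=\frac1K\sum_{k\le K}s_{ik}s_{jk}-\Big(\frac1K\sum_{k\le K}s_{ik}\Big)\Big(\frac1K\sum_{k\le K}s_{jk}\Big).$$
The *pair test* of $i$ and $j$ succeeds if $C_{ij}>\Delta/2$. It takes $O(K)$ operations.

> **Algorithm 1 (prefix merging).** Return MERGE$(\{1,\dots,N\},0)$, where MERGE$(S,k)$ is the following.
>
> 1. If $S$ is empty, return no group. If $k=K$, return the single group $S$.
> 2. Split $S$ into $S_0,S_1$ by the value of $s_{i,k+1}$. Compute MERGE$(S_0,k+1)$ and MERGE$(S_1,k+1)$. If one list is empty, return the other.
> 3. For each group of the second list, test one representative against a representative of each group of the first list. At the first success, unite the two groups.
> 4. Return the resulting groups.

Ensemble activities are then obtained by the following *activity rule*. Take the $r=\lceil4\Delta^{-1}\log(NM)\rceil$ members of lowest index in a group, and let $x_k$ be their mean activity in frame $k$. Declare the ensemble active when $x_k>(\max_l x_l+\min_l x_l)/2$.

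The second algorithm is designed for common rates $p$ and $0<\lambda(0)<\lambda(1)<1$, so we drop the index $\mu$. For $0\le\theta\le1$, put
$$e_\theta(z,y)=-\log\sum_{z'}\rho(z')\left[\frac{W(y|z')}{W(y|z)}\right]^\theta,\qquad E_z(\theta)=\sum_yW(y|z)\,e_\theta(z,y),$$
$$\bar E(\theta)=\sum_z\rho(z)E_z(\theta),\qquad I=\bar E(1).$$
Here $I$ is the mutual information between a neuron and its ensemble in one frame. For $0<a<1$, define
$$J_z=\min_{0<\theta\le1}\frac{\theta+a\,[1-\bar E(\theta)/I]}{E_z(\theta)},\qquad J=\min(J_0,J_1),\qquad \boxed{\kappa=\frac aI+J}. \tag{2}$$

We record some properties. Let $Q(y)=\sum_z\rho(z)W(y|z)$ and $b=\max_y|\log[W(y|1)/W(y|0)]|$. Each $E_z$ is concave and vanishes at $0$, and $E_z(1)$ is the Kullback–Leibler divergence of $W(\cdot|z)$ from $Q$, which is positive. Therefore
$$|e_\theta|\le b\theta,\qquad \theta E_z(1)\le E_z(\theta)\le b\theta,\qquad \theta I\le\bar E(\theta)\le I. \tag{3}$$
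The last inequality is Jensen's:
$$\bar E(\theta)-I\le\log\sum_{y,z}Q(y)\frac{\rho(z)W(y|z)^\theta}{\sum_{z'}\rho(z')W(y|z')^\theta}=0.$$
The ratio in (2) diverges as $\theta\to0$, locally uniformly in the parameters. Hence $J_z$ is attained, positive, and continuous in $(a,p,\lambda)$. Pinsker's inequality gives $I\ge2\Delta$, and the choice $\theta=1$ gives
$$\kappa\le \frac aI+\frac1{\max_zE_z(1)}\le\frac2I\le\frac1\Delta. \tag{4}$$

For a neuron $i$, let $L_\mu=\prod_kW(s_{ik}|\omega_{k\mu})$, where the product runs over the frames read so far for that neuron.

> **Algorithm 2 (guess and confirm).** Fix $0<\varepsilon\le1$. All model quantities below are replaced by their estimates.
>
> 1. Apply Algorithm 1, with the same $K$, to the first $N_1=\lfloor N/\log N\rfloor$ neurons. Apply the activity rule to the first $K$ frames. Estimate $A$ by the number of groups, $a$ by $\log A/\log N$, and $p,\lambda$ by empirical frequencies.
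> 2. Choose $z^*$ minimizing $J_z$. Set $\ell_1=\lceil(a/I+\varepsilon)\log N\rceil$, $\ell_2=\lceil(J+\varepsilon)\log N\rceil$ and $\gamma=N^{-1-\varepsilon\Delta}$.
> 3. For each remaining neuron:
>    - Read frames $1,\dots,\ell_1$, and let $\hat\mu$ maximize $L_\mu$.
>    - Read the first $\ell_2$ frames $k\in(\ell_1,K]$ with $\omega_{k\hat\mu}=z^*$.
>    - If that many frames exist and $\sum_{\nu\ne\hat\mu}L_\nu/L_{\hat\mu}\le\gamma$, accept $\hat\mu$.
>    - Otherwise read the first $K$ frames, and assign the neuron by pair tests with the pilot groups.

## 3. Analysis 1: computational time

### 3.1 Profile of data and result

In this section the labels are arbitrary, ensembles of a single neuron are allowed, and the rates may differ between ensembles. For $0<\beta<1$, put
$$f_\mu(y)=\sum_z\rho_\mu(z)W_\mu(y|z)^{(1-\beta)/2},\qquad \Phi(\beta)=\max_\mu\sum_yf_\mu(y)^2.$$

**Theorem 1.** *Assume (1), and fix any labels with $A$ nonempty ensembles.*

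*(i) There is an event $\mathcal G$ of probability at least $1-2/N$ on which Algorithm 1 returns the true partition, and hence $A$. Whenever $\Phi(\beta)<1$, its number $T$ of operations satisfies*
$$\mathbb E[T\mathbf 1_{\mathcal G}]=O\!\left(K\Big[N+\frac{A^{1+\beta}N^{1-\beta}}{1-\Phi(\beta)}\Big]\right). \tag{5}$$
*The choice $\beta=\Delta$ is always admissible, since $\Phi(\Delta)\le e^{-\Delta/20}$.*

*(ii) Given the true partition, with probability at least $1-4/N$ the activity rule recovers all activities of all ensembles with $G_\mu\ge r$. It uses $O(AMr)$ operations.*

Thus the partition costs $O(N\log N)$ operations for $A\le N^{\beta/(1+\beta)}$, however long the recording is.

### 3.2 Proof of Theorem 1

**Correctness.** The quantities $C_{ij}$, including $i=j$, are built from at most $N^2$ averages over $K$ independent frames. By Hoeffding's inequality, each average deviates from its mean by $\Delta/6$ or more with probability at most $2e^{-K\Delta^2/18}\le2N^{-3}$. Let $\mathcal G$ be the event that none does.

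On $\mathcal G$, each $C_{ij}$ differs from the true covariance by less than $\Delta/2$. That covariance is $0$ for different ensembles, and at least $\Delta$ within an ensemble, also for $i=j$. All pair tests are therefore correct.

Two neurons in the same leaf have $C_{ij}=C_{ii}>\Delta/2$, so they belong to the same ensemble. By induction from the leaves, MERGE$(S,k)$ returns the true partition restricted to $S$.

**Cost.** Splitting takes $O(NK)$ operations in total, and groups are stored as linked lists. Every successful test removes a group, so there are at most $N$ successful tests.

A node at depth $k$ is a string $\boldsymbol y\in\{0,1\}^k$. Say that $\mu$ *occupies* $\boldsymbol y$ if some member of $\mu$ has this prefix. On $\mathcal G$, the number of failed tests at $\boldsymbol y$ is at most the number of ordered pairs $\mu\ne\nu$ that both occupy it.

Put $\theta=(1-\beta)/2$. A union bound and the inequality $\min(1,x)\le x^\theta$ give
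$$\mathbb P(\mu\text{ occupies }\boldsymbol y)\le\mathbb E\min\Big\{1,\;G_\mu\prod_{j\le k}W_\mu(y_j|\omega_{j\mu})\Big\}\le G_\mu^\theta\prod_{j\le k}f_\mu(y_j).$$
Different ensembles are independent, and $\sum_yf_\mu(y)f_\nu(y)\le\Phi(\beta)$ by the Cauchy–Schwarz inequality. The expected number of failed tests on $\mathcal G$ is thus at most
$$\sum_{k\ge0}\Phi(\beta)^k\Big(\sum_\mu G_\mu^\theta\Big)^2\le\frac{A^{2-2\theta}N^{2\theta}}{1-\Phi(\beta)},$$
where we used concavity and $\sum_\mu G_\mu=N$. This proves (5).

**The choice $\beta=\Delta$.** Let $v_y=[\sum_z\rho_\mu(z)W_\mu(y|z)^{1/2}]^2$. Then
$$v_0+v_1=1-p_\mu(1-p_\mu)\sum_y\Big[\sqrt{W_\mu(y|1)}-\sqrt{W_\mu(y|0)}\Big]^2\le1-\Delta,$$
because the sum over $y$ is at least $[\lambda_\mu(1)-\lambda_\mu(0)]^2$ by the Cauchy–Schwarz inequality. Two applications of Jensen's inequality give
$$\sum_yf_\mu(y)^2\le\sum_yv_y^{1-\beta}\le2^\beta(1-\Delta)^{1-\beta}.$$
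For $\beta=\Delta\le1/4$, this is at most $e^{\Delta(\log2-1+\Delta)}\le e^{-\Delta/20}$.

**Activities.** The gap $d=\lambda_\mu(1)-\lambda_\mu(0)$ is at least $2\sqrt\Delta$. Hence
$$\mathbb P\big(|x_k-\lambda_\mu(\omega_{k\mu})|\ge d/4\big)\le2e^{-r\Delta/2}\le2(NM)^{-2}.$$
Since $\rho_\mu(z)\ge\Delta$, a given ensemble misses one of its two states with probability at most $2(1-\Delta)^K\le2N^{-2}$. By a union bound, none of these events occurs with probability at least $1-4/N$. In that case the threshold is within $d/4$ of $[\lambda_\mu(0)+\lambda_\mu(1)]/2$, and every frame is classified correctly. ∎

## 4. Analysis 2: the number of entries to be read

### 4.1 Profile of data and result

As in the synthetic experiment of [2], all ensembles now share fixed rates $p$ and $0<\lambda(0)<\lambda(1)<1$. The labels are drawn independently with probabilities $n_\mu$. In addition to (1), we assume for a fixed $a\in(0,1)$ that
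$$n_\mu=N^{-a+o(1)}\ \text{ uniformly in }\mu,\qquad \log M=N^{o(1)}. \tag{6}$$
In particular, $A=N^{a+o(1)}$.

**Theorem 2.** *Under these assumptions, the following statements hold for every $\delta>0$.*

*(i) W.h.p., Algorithm 2 with $\varepsilon=\min(\delta/3,1)$ returns the true partition, reads at most $(\kappa+\delta)N\log N$ entries, and uses $O(NA\log N)$ operations.*

*(ii) For every adaptive randomized algorithm, the probability of returning the true partition after reading at most $(\kappa-\delta)N\log N$ entries tends to zero. This holds with unlimited computation, and even if $A$, $\boldsymbol n$, $p$, $\lambda$ and $\boldsymbol\omega$ are given.*

Part (ii) also shows that the time $O(N\log N)$ in Theorem 1 is of optimal order. Below, $c$ denotes positive constants independent of $N$.

### 4.2 Proof of sufficiency

**The pilot.** W.h.p., every ensemble has $N^{1-a-o(1)}$ members among the first $N_1$ neurons. The proof of Theorem 1, applied to the first $K$ frames, shows that w.h.p. the pilot partition and the activities are correct and each ensemble takes both states.

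The estimate of $p$ then averages $AK$ independent variables. Each estimate of $\lambda(z)$ averages at least $N_1$ conditionally independent variables. W.h.p., their errors are at most $A^{-1/3}$ and $N^{-1/3}$, respectively.

Let $\mathcal P$ be the event that all of this holds. It depends only on $\boldsymbol\omega$ and on the pilot labels and data. On $\mathcal P$, for large $N$, every estimated likelihood ratio over at most $K$ frames is within a factor $2$ of the true one. By continuity,
$$\ell_1=(a/I+\varepsilon+o(1))\log N,\qquad\ell_2=(J+\varepsilon+o(1))\log N,\qquad J_{z^*}=J. \tag{7}$$
Thus $(\ell_1,\ell_2,z^*)$ lies in a deterministic set of $O(\log^2N)$ triples satisfying (7). From now on, $L_\mu$ is the true likelihood.

**Wrong acceptance is rare.** Condition on $\boldsymbol\omega$ and on a pilot satisfying $\mathcal P$. A remaining neuron has label $\nu$ and gives the answers $\boldsymbol y$ with probability $n_\nu L_\nu(\boldsymbol y)$. Its probability of wrong acceptance is
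$$\sum_{\boldsymbol y\text{ accepted}}\ \sum_{\nu\ne\hat\mu}n_\nu L_\nu(\boldsymbol y)\le2\gamma\,\frac{\max_\mu n_\mu}{\min_\mu n_\mu}\sum_{\boldsymbol y\text{ accepted}}n_{\hat\mu}L_{\hat\mu}(\boldsymbol y)\le N^{-1-\varepsilon\Delta+o(1)}.$$
W.h.p., no neuron is accepted wrongly. On $\mathcal G\cap\mathcal P$, the neurons that are not accepted are assigned correctly by pair tests.

**Rejection is rare.** Now remove the conditioning. Fix one triple $(\ell_1,\ell_2,z)$ satisfying (7), and consider a neuron with label $t$. Take frames $1,\dots,\ell_1$, followed by the first $\ell_2$ frames in $(\ell_1,K]$ with $\omega_{kt}=z$.

By (4), $\ell_1+\ell_2\le2\Delta^{-1}\log N$. The number of available confirmation frames is binomial with mean at least $53\Delta^{-1}\log N$. So enough of them exist, except with probability $N^{-c}$.

Write $(Z_j,Y_j)$ for the activities of the ensemble and the neuron on the chosen frames. Given $t$, $\omega_{\cdot t}$ and the neuron's data, the other ensembles still have independent activities with distribution $\rho$. Since $x\mapsto x^\theta$ is subadditive, on the first $\ell$ chosen frames we have
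$$\mathbb E\Big[\Big(\sum_{\nu\ne t}L_\nu/L_t\Big)^\theta\,\Big|\,t,\omega_{\cdot t},s_{i\cdot}\Big]\le A\,e^{-F_\ell(\theta)},\qquad F_\ell(\theta):=\sum_{j\le\ell}e_\theta(Z_j,Y_j). \tag{8}$$
Given the positions of the confirmation frames, $F_\ell(\theta)$ is a sum of $O(\log N)$ independent bounded terms. For any fixed $\eta>0$, it is within $\eta\log N$ of its mean, except with probability $N^{-c}$. We apply this twice, with $\eta$ small.

- For $\ell=\ell_1$ and $\theta=1$, the mean is $(a+\varepsilon I+o(1))\log N$. By (8) and Markov's inequality, $\sum_{\nu\ne t}L_\nu/L_t<1/2$, except with probability $N^{-c}$.
- For $\ell=\ell_1+\ell_2$, let $\theta$ attain $J_z$. By (2) and (3), the mean is
$$\ell_1\bar E(\theta)+\ell_2E_z(\theta)\ge(a+\theta+\varepsilon\theta I-o(1))\log N.$$
Since $\gamma^{-\theta}=N^{\theta+\varepsilon\theta\Delta}$ and $I\ge2\Delta$, we get $\sum_{\nu\ne t}L_\nu/L_t<\gamma/2$, except with probability $N^{-c}$.

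Suppose that $\mathcal P$ holds and that both inequalities hold for the triple actually used. The first inequality gives $\hat\mu=t$, so the algorithm reads exactly the frames considered above. The second gives acceptance. A union bound over the triples and Markov's inequality show that w.h.p. only $o(N)$ neurons are rejected.

The number of entries read is therefore at most
$$N_1K+N(\ell_1+\ell_2)+o(N)K=(\kappa+2\varepsilon+o(1))N\log N.$$
Each remaining neuron takes $O(AK)$ operations. The pilot takes $O(NA\log N)$ operations w.h.p., by (5) and Markov's inequality. This proves (i). ∎

### 4.3 Proof of necessity

An adaptive algorithm may choose frames that discriminate among its current candidates. We show that this cannot help against polynomially many competitors at once.

It suffices to treat the budget $(\kappa-2\delta)N\log N$ with $0<\delta<J/2$. Put
$$\ell_*=\lfloor(\kappa-\delta)\log N\rfloor,\qquad\ell_0=\lfloor(a/I-\xi)\log N\rfloor.$$
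The constant $\xi>0$ is chosen small compared with $\delta$, and then $\eta>0$ is chosen small compared with $\xi$. Note that $\ell_0\le\ell_*\le M$.

**Step 1: uniform counting of competitors.** A *history* $h$ consists of $\ell\le\ell_*$ distinct frames and answers $y_1,\dots,y_\ell$. The *type* of $\boldsymbol z\in\{0,1\}^\ell$ is the pair $(u_0,u_1)$, where $u_y=\#\{j:y_j=y,\ z_j=1\}$. The likelihood $\prod_jW(y_j|z_j)$ depends on $\boldsymbol z$ only through its type.

For a set $U$ of types, let $m(h,U)$ count the ensembles whose activity on these frames has its type in $U$. Let $\pi(h,U)$ be the probability of this event for one ensemble.

**Lemma.** *There is $R=N^{o(1)}$ such that, w.h.p. over $\boldsymbol\omega$, all $h$ and $U$ satisfy*
$$\tfrac12A\pi(h,U)-R\le m(h,U)\le2A\pi(h,U)+R. \tag{9}$$

*Proof.* For a single type, $m$ is binomial with parameters $A$ and $\pi$. The bounds $\mathbb Ee^{\pm m}\le\exp[(e^{\pm1}-1)A\pi]$ show that each of the events $m>2A\pi+x$ and $m<A\pi/2-x$ has probability at most $e^{-x}$. There are at most $H=(\ell_*+1)^3(2M)^{\ell_*}$ pairs of a history and a type. Take $x=\log(NH)$, which is $N^{o(1)}$ by (6), and apply a union bound. Summing over types gives (9) with $R=(\ell_*+1)^2x$. ∎

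Fix $\boldsymbol\omega$ satisfying (9). We also reveal the labels of the first $N_1$ neurons. W.h.p. they include every label, so a correct partition determines all labels. It is therefore enough to show that the labels cannot all be found.

Consider another neuron $i$. Condition on the algorithm's random bits and on the labels and data of all other neurons. The next frame read for $i$ is then a function of its earlier answers. We may assume that no entry is read twice. If reading stops early, extend the sequence by the lowest unread frames, for the analysis only. This defines frames $k_1,\dots,k_{\ell_*}$. Put $t=t_i$, $Z_j=\omega_{k_jt}$ and $Y_j=s_{ik_j}$.

**Step 2: the first $\ell_0$ frames cannot be steered.** Call the neuron *regular* if
$$\Big|\sum_{j\le\ell}\mathbf 1\{Z_j=z\}\big[\mathbf 1\{Y_j=y\}-W(y|z)\big]\Big|\le\eta\log N\quad\text{for all }\ell\le\ell_*\text{ and }z,y, \tag{10}$$
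$$\Big|\sum_{j\le\ell}(Z_j-p)\Big|\le\eta\log N\quad\text{for all }\ell\le\ell_0. \tag{11}$$
Given $t$, the sums in (10) are martingales with bounded increments. By Azuma's inequality, (10) fails with probability at most $N^{-c}$.

Suppose that (10) holds and that (11) fails for the first time at $\ell$. The deviation in (11) is then at most $\eta\log N+1$. So each joint count of $(z,y)$ is within $2\eta\log N+1$ of $\ell\rho(z)W(y|z)$. Since $e_1(z,y)=\log[W(y|z)/Q(y)]$, for large $N$ we obtain
$$\prod_{j\le\ell}W(Y_j|Z_j)\le e^{\ell I}N^{9b\eta}\prod_{j\le\ell}Q(Y_j). \tag{12}$$

Each $\boldsymbol y\in\{0,1\}^\ell$ determines a history $h$. Let $U(\boldsymbol y)$ be the set of types that satisfy (12) and violate the bound in (11) at $\ell$. Write $L(\boldsymbol y,u)$ for the likelihood of type $u$. By (9), the probability of our event is at most
$$\max_\mu n_\mu\sum_{\boldsymbol y}\sum_{u\in U(\boldsymbol y)}\big[2A\pi(h,\{u\})+R\big]L(\boldsymbol y,u).$$

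The sum of $\pi L$ is a probability for independent pairs with distribution $\rho(z)W(y|z)$. It is at most $\mathbb P(|\mathrm{Bin}(\ell,p)-\ell p|>\eta\log N)$, so the first part is at most $N^{-c}$. By (12), the second part is at most
$$N^{-a+o(1)}e^{\ell_0I}N^{9b\eta}\le N^{-\xi I+9b\eta+o(1)},$$
which is at most $N^{-c}$ for small $\eta$. Summing over $\ell$, we conclude that the neuron is regular with probability $1-o(1)$, uniformly over reading strategies.

**Step 3: a regular neuron remains ambiguous.** We claim that, for a regular neuron and every $\ell\le\ell_*$, the first $\ell$ answers satisfy
$$\sum_{\nu\ne t}L_\nu/L_t\ge N^{-1+\delta I/4}. \tag{13}$$

Let $E^*=\max(E_0,E_1)$, and define $F_\ell$ as in (8). By (3), (10) and (11),
$$F_\ell(\theta)\le\sum_{j\le\ell_*}E_{Z_j}(\theta)+4b\theta\eta\log N\le\ell_0\bar E(\theta)+(\ell_*-\ell_0)E^*(\theta)+5b\theta\eta\log N.$$
Definition (2) gives $(a/I)\bar E(\theta)+JE^*(\theta)\le a+\theta$, and (3) gives $E^*(\theta)\ge\theta I$. Hence
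$$F_\ell(\theta)\le[a+\theta(1-\delta I+b\xi+5b\eta)]\log N+b\theta.$$
For small $\xi,\eta$ and large $N$, it follows that
$$F_\ell(\theta)\le[a+\theta(1-\delta I/2)]\log N\qquad\text{for all }0\le\theta\le1. \tag{14}$$

Keep $(Z_j,Y_j)$ fixed, and let $z'_1,\dots,z'_\ell$ be independent with distribution $\rho$. Put
$$X=\sum_{j\le\ell}\log\frac{W(Y_j|z'_j)}{W(Y_j|Z_j)},\qquad\Lambda(\theta)=\log\mathbb Ee^{\theta X}=-F_\ell(\theta),\qquad g(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta).$$
Under the distribution tilted by $e^{\theta X}$, the variable $X$ has mean $\Lambda'(\theta)$ and variance $\Lambda''(\theta)\le b^2\kappa\log N$. By Chebyshev's inequality, the event $|X-\Lambda'(\theta)|\le\eta\log N$ has tilted probability at least $1/2$ for large $N$. Its original probability therefore satisfies
$$\pi\ge\tfrac12e^{-g(\theta)}N^{-\eta}.$$
This event depends only on the type of $\boldsymbol z'$.

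Choose the largest $\theta\in[0,1]$ with $g(\theta)\le(a-2\eta)\log N$. Then $A\pi\ge N^{\eta-o(1)}$, which is much larger than $R$. By (9), at least $A\pi/4$ ensembles other than $t$ realize the event. Consequently,
$$\sum_{\nu\ne t}L_\nu/L_t\ge\tfrac18A\,N^{-2\eta}\,e^{\Lambda'(\theta)-g(\theta)}. \tag{15}$$
There are two cases.

- If $\theta=1$, then $\Lambda'(1)-g(1)=-F_\ell(1)$. By (14), the right side of (15) is at least $N^{-1+\delta I/2-2\eta-o(1)}$.
- If $\theta<1$, then $g(\theta)=(a-2\eta)\log N$. Since $g'=\theta\Lambda''$, we have $g(\theta)\le\theta^2b^2\kappa(\log N)/2$. For $\eta\le a/4$, this forces $\theta\ge\theta_0:=\sqrt{a/(b^2\kappa)}$. By (14),
$$\Lambda'(\theta)=\frac{g(\theta)-F_\ell(\theta)}\theta\ge-\Big(1-\frac{\delta I}2+\frac{2\eta}{\theta_0}\Big)\log N.$$
The right side of (15) is thus at least $N^{-1+\delta I/2-2\eta/\theta_0-o(1)}$.

For small $\eta$, both cases give (13).

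**Step 4: from one neuron to all neurons.** Condition on $\boldsymbol\omega$, the random bits, the revealed labels and all answers. Each choice of an entry is a function of earlier answers, so the posterior of the unrevealed labels is a product. Its $i$th factor is proportional to $n_\mu L_\mu$, with the likelihood of neuron $i$. Let $w$ be the posterior probability of the true label vector.

By Step 2 and Markov's inequality, w.h.p. only $o(N)$ neurons are irregular. If the budget is respected, at least $\delta N/\kappa$ neurons are read at most $\ell_*$ times. At least $\delta N/(2\kappa)$ of them are unrevealed and regular. By (6) and (13), w.h.p. a run within the budget therefore satisfies
$$w\le\big(1+N^{-1+\delta I/5}\big)^{-\delta N/(2\kappa)}=:\bar w,\qquad\bar w\to0.$$

Finally, let $\hat w$ be the posterior probability of the output. It is a function of the observations, and it equals $w$ when the output is correct. Hence
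$$\mathbb P(\text{output correct},\ w\le\bar w)=\mathbb E[\hat w\,\mathbf 1\{\hat w\le\bar w\}]\le\bar w.$$
This proves (ii). ∎

### 4.4 Comparison with previous algorithms

The table lists the cost of finding the partition. The first row follows from the sufficient statistics and the activity updates in [1, 2].

| Method | Entries read | Operations | Exact recovery |
|---|---|---|---|
| MCMC [1, 2] | $NM$ | at least $NM$, plus $AM$ per step | not proved |
| Algorithm 1 | $O(N\log N)$ | $O((N+A^{1+\beta}N^{1-\beta})\log N)$ | Theorem 1 |
| Algorithm 2 | $(\kappa+\delta)N\log N$ | $O(NA\log N)$ | Theorem 2(i) |
| Any algorithm | at most $(\kappa-\delta)N\log N$ | unlimited | impossible, Theorem 2(ii) |

One could also shorten the recording and then apply MCMC, a spectral method or maximum likelihood. The following standard two-point bound limits all such methods. Put
$$d_B=-\log\sum_y\sqrt{W(y|0)W(y|1)},\qquad B=2p(1-p)\,d_B.$$

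**Proposition.** *In the setting of Theorem 2, let $0<\delta<1$. An algorithm that uses only a set of $\ell=\lfloor(1-\delta)B^{-1}\log N\rfloor$ frames fixed in advance succeeds with probability tending to zero.*

*Proof.* Arrange the ensembles in $\lfloor A/2\rfloor$ disjoint pairs. Reveal $\boldsymbol\omega$, the pair of each neuron, and the first $N_1$ labels. W.h.p., at least half of the pairs show each of the patterns $(1,0)$ and $(0,1)$ on $(p(1-p)+o(1))\ell$ frames.

For such a pair, let $P,P'$ be the two distributions of a neuron's data, and let $X=\log(P/P')$. Then $\sum\sqrt{PP'}=e^{-(B+o(1))\ell}$. Under the product distribution proportional to $\sqrt{PP'}$, the two patterns contribute opposite means to $X$. So $X$ has mean $o(\ell)$ and variance $O(\ell)$, and
$$\sum\min(P,P')=\sum\sqrt{PP'}\,e^{-|X|/2}=N^{-1+\delta+o(1)}.$$
By (6), the optimal test errs with probability at least $N^{-1+\delta-o(1)}$. These errors are conditionally independent for the $N^{1-o(1)}$ unrevealed neurons in such pairs, so w.h.p. one occurs. ∎

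For the rates $p=0.1$, $\lambda(0)=0.01$, $\lambda(1)=0.6$ of [2], direct substitution gives $I\approx0.1333$, $E_1(1)\approx0.960$ and $1/B\approx16.0$. By (4),
$$\kappa\le7.5\,a+1.05<8.6.$$
Algorithm 2 therefore beats every fixed-frame method for all $a\in(0,1)$. At $a=\log10/\log500\approx0.37$, the exponent of the example in [2], the factor exceeds four. The same rates give $\Phi(1/4)\approx0.995$, so Algorithm 1 runs in $O(N\log N)$ time for $A\le N^{1/5}$.

The gain becomes large for sparse activity. We have $E_z'(0)=\rho(1-z)\,D\big(W(\cdot|z)\,\|\,W(\cdot|1-z)\big)$, and this divergence is at least $2d_B$ by Jensen's inequality. Letting $a\to0$ and then $\theta\to0$ in (2) gives
$$\limsup_{a\to0}\kappa\le\frac{\min(p,1-p)}B.$$
For small $p$ and $a$, adaptive reading thus saves a factor of about $1/p$ or more.

## 5. Discussion and perspective

We replaced iterative sampling by two algorithms that need no initial number of ensembles and no annealing schedule. Their point estimates lose nothing asymptotically against Bayesian inference. Under any prior supported on our assumptions, the expected posterior probability of the output equals its probability of being correct, which tends to one. A fully converged sampler for that posterior would therefore return the same partition w.h.p.

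The two terms of $\kappa$ have separate meanings. The term $a/I$ is the cost of finding a candidate, during which the state of the true ensemble cannot be selected. The term $J$ is the cost of excluding the competitors that actually exist in the recording. The choice $\theta=1$ in (2) would average over competitors that are too rare to occur, and the minimization over $\theta$ removes them.

Several limitations remain. The constant in $K$ is not optimized, and the theorems do not cover the finite example $N=500$, $M=1000$ of [2]. The sharp constant is proved only for common rates and comparable ensemble sizes. We do not claim that the second term in (5) is optimal, and general near-neighbor methods [13, 15] may improve it for large $A$. It also remains open whether one algorithm can attain both the constant $\kappa$ and the time $O(N\log N)$. Finally, real ensembles are correlated with each other and in time, so performance on real recordings must be tested separately.
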